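\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,{\rm d}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\begin{document}

\title[Boundary behavior for the spectral fractional PME]{Boundary behavior of solutions to the spectral fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of $u_t+(-\Delta_\Omega)^s u^m=0$ in a bounded $C^{1,1}$ domain. Bonforte, Figalli and V\'azquez obtained upper and lower boundary estimates whose powers do not match for short times and, when $2s\le 1-1/m$, at any time. We determine the true rate. If $2s>1-1/m$, each boundary point has a single threshold time after which $u^m$ is comparable to the distance $\delta$ to the boundary. This time is zero if $m\le 1+2s$, and otherwise we compute it from the initial datum up to universal constants. For data bounded by a multiple of $\delta$, the solution is comparable to $\delta$ before the threshold. If $2s\le1-1/m$, such solutions remain comparable to $\delta$ at every time, and we prove a global Harnack principle with a shrinking boundary layer. We also characterize the data for which the solution converges to the separable solution in relative error.
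\end{abstract}

\maketitle

\section{Introduction}

The boundary behavior of fractional porous medium equations has been studied intensively over the last decade \cite{BFR,BFV,BF,BSV,BV1,BV2,HJX}.

For the classical equation, every non-trivial non-negative solution of the Dirichlet problem is eventually comparable to $\delta^{1/m}$, where $\delta$ is the distance to the boundary \cite{AP}. For the restricted fractional Laplacian the rate is $\delta^{s/m}$ at all positive times \cite{BFR}, and the quotient is H\"older continuous \cite{HJX}. Bonforte, Figalli and V\'azquez \cite{BFV} discovered that the spectral fractional Laplacian behaves differently, in that the rate can depend on the solution for all time. Their work left open what the rate is, and this is the question we address. The problem is
\begin{equation}\label{eq}
u_t+Lu^m=0\ \text{ in }\Omega\times(0,\infty),\qquad u(0)=u_0\ge0,\qquad L=(-\Delta_\Omega)^s,
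\end{equation}
where $m>1$, $0<s<1$ and $\Delta_\Omega$ is the Dirichlet Laplacian. Its scaling exponent is
\[
\beta=\frac{2s}{m-1},\qquad\text{so that}\qquad m\beta=\beta+2s .
\]

It is proved in \cite{BFV} that every non-trivial solution satisfies
\begin{equation}\label{known}
c(t)\,\delta(x)\le u(x,t)\le C(t)\,\delta(x)^{\min\{1/m,\beta\}},\qquad t>0,
\end{equation}
with a logarithmic factor on the right if $m\beta=1$. If $m\beta>1$, the upper bound is attained for large times. If $m\beta\le1$, it is attained for large data, whereas $u_0\le A\delta$ implies $u\le C(t)\delta^{1/m}$. For these small data and $m\beta<1$, it is also shown there that $u\le C\delta^{1-2s}$ for short times, and that a lower bound $c\delta^\alpha$ is possible only if $\alpha\ge1-2s$. The authors read the simulations of \cite{CDGP} as suggesting that \eqref{known} is optimal. The theory was extended to non-homogeneous nonlinearities in \cite{BF}, again with non-matching powers.

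A formal computation in the half-space shows what to expect. The function $u_1=x_n^{1/m}$ is a stationary solution. Moreover $Lx_n^\gamma$ is a negative multiple of $x_n^{\gamma-2s}$ for $1<\gamma<1+2s$. Hence for $1/m<\beta<1$ there is a second solution
\[
u_2=C(T-t)^{-\frac1{m-1}}x_n^{\beta},
\]
which vanishes faster. A similar pair exists for the parabolic $p$-Laplace equation, and for that equation Avelin \cite{Av} proved that no rate between the two can persist. His idea is that above the scaling rate the intrinsic waiting time in the Harnack inequality tends to zero with the scale, so the solution jumps at once to the stationary rate. At or below the scaling rate, radial separable barriers preserve the decay for a while. We carry this idea over to \eqref{eq}, and model our terminology on \cite{Av}.

\begin{definition}
A point $w\in\partial\Omega$ is \emph{degenerate} at time $t>0$ if
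\[
\limsup_{\Omega\ni x\to w}\frac{u(x,t)}{|x-w|^\beta}<\infty .
\]
When $m\beta>1$, we call $w$ \emph{non-degenerate} at time $t$ if
\[
\liminf_{\Omega\ni x\to w}\frac{u^m(x,t)}{\delta(x)}>0 .
\]
\end{definition}

For $m\beta>1$ we prove that each boundary point is degenerate before a threshold time $\hat t(w)$ and non-degenerate after it. Long jumps add a feature that local equations do not have: they force $u\ge c\delta$ at once. The outcome therefore depends on the position of $\beta$ relative to both $1$ and $1/m$. For data $0\not\equiv u_0\le A\delta$, which include all bounded data with compact support, it is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Range & Behavior of $u(\cdot,t)$ near $w$\\ \hline
$\beta\ge1$ & $u\asymp\delta^{1/m}$ for all $t>0$\\
$1/m<\beta<1$ & $u\asymp\delta$ for $0<t<\hat t(w)$, and $u\asymp\delta^{1/m}$ for $t>\hat t(w)$\\
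$\beta\le1/m$ & $u\asymp\delta$ for all $t>0$
\end{tabular}
\end{center}

In the middle range $0<\hat t(w)<\infty$. Thus the lower power in \eqref{known} is the true one for all times if $2s\le1-1/m$, and it is never the true one if $m\le1+2s$.

The Harnack chains and Barenblatt subsolutions used in \cite{Av} are local tools. We replace them by an intrinsic Harnack inequality that holds up to the boundary, which we derive from an exact mean value formula for $L$. As in \cite{BV1,BFV}, we work with the equation integrated in time and with the B\'enilan--Crandall monotonicity.

\subsection{Outline of paper}
Sections \ref{sec:def} and \ref{sec:prelim} contain the notation, the quoted results and the linear estimates. In Section \ref{sec:main} we state the main results and derive the classification above from them. The remaining proofs occupy Sections \ref{sec:harnack}--\ref{sec:relative}.

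\section{Definitions and notation}\label{sec:def}

Throughout, $\Omega\subset\R^n$ is a bounded $C^{1,1}$ domain of diameter $D$, and $n>2s$. We write $m'=m/(m-1)$ and $L^1_\delta=L^1(\Omega,\delta\de x)$. A constant is \emph{universal} if it depends only on $n,s,m,\Omega$. The letters $c,C$ denote positive constants, universal unless we say otherwise, and $f\asymp g$ means $cg\le f\le Cg$. At each fixed time, pointwise inequalities hold for almost every $x$. Suprema and limits in $x$ are essential ones.

\subsection{The operator}
Let $H_\tau=e^{\tau\Delta_\Omega}$ be the heat semigroup, with kernel $p_\tau$. Let $\Phi$ be the first eigenfunction, normalized so that $c\delta\le\Phi\le\delta$. Then $H_\tau\Phi=e^{-\lambda_1\tau}\Phi$ with $\lambda_1>0$. With $\de\nu=\frac{s}{\Gamma(1-s)}\tau^{-1-s}\de\tau$ we have
\[
Lf=\int_0^\infty(f-H_\tau f)\de\nu(\tau),\qquad
G:=L^{-1}=\frac1{\Gamma(s)}\int_0^\infty H_\tau\,\tau^{s-1}\de\tau .
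\]

\subsection{Weak dual solutions}
We always assume $0\le u_0\in L^1_\delta$ and $u_0\not\equiv0$, and $u$ denotes the minimal weak dual solution of \eqref{eq} constructed in \cite{BV2}. We use the following facts from \cite{BC,CP,BV2}; see also \cite[Section 2.3]{BF}.

If $u_0$ is bounded, then $u(t)$ is the $L^1$ limit as $k\to\infty$ of the last term $u_k$ of the scheme
\begin{equation}\label{scheme}
u_j+hLu_j^m=u_{j-1},\qquad j=1,\dots,k,\quad h=t/k,
\end{equation}
and $0\le u_j\le\|u_0\|_\infty$. For general $u_0$, the solution is the limit of those corresponding to any sequence of bounded data increasing to $u_0$. This defines an order preserving semigroup. We have $u\in C([0,\infty);L^1_\delta)$,
\begin{equation}\label{BC}
t\mapsto t^{\frac1{m-1}}u(x,t)\quad\text{is non-decreasing},
\end{equation}
and
\begin{equation}\label{dual}
\int_{t_1}^{t_2}u^m(t)\de t=Gu(t_1)-Gu(t_2),\qquad 0\le t_1<t_2 .
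\end{equation}

There is a unique positive solution $S$ of $GS=(m-1)S^m$. By \cite{BFV2}, see also \cite[Theorem 3.2]{BFV},
\begin{equation}\label{S}
S\asymp
\begin{cases}
\delta^{1/m},& m\beta>1,\\
\delta^{1/m}\big(\log(2D/\delta)\big)^{\frac1{m-1}},& m\beta=1,\\
\delta^\beta,& m\beta<1 .
\end{cases}
\end{equation}
The functions $(t+T)^{-1/(m-1)}S$, $T>0$, are solutions. Approximating $u_0$ by $\min\{u_0,kS\}$, we obtain
\begin{equation}\label{giant}
u(t)\le t^{-\frac1{m-1}}S .
\end{equation}
Continuity in $L^1_\delta$, \eqref{BC} and Jensen's inequality give
\begin{equation}\label{nontrivial}
\inf_{0<t\le T}\int_\Omega u^m(t)\,\delta\de x>0\qquad\text{for every }T<\infty .
\end{equation}
Finally, \eqref{BC} and \eqref{dual} give
\begin{equation}\label{potential}
u^m(t)\le\frac{2^{m'}}t\int_t^{2t}u^m\de\tau\le\frac{2^{m'}}t\,Gu_0 .
\end{equation}

\subsection{Geometry}
The domain satisfies the interior ball condition with some radius $r_0$. Let $\delta(x)\le\rho\le r_0$. Moving a distance $\rho$ along the inner normal from a boundary point nearest to $x$, we find a ball $B^{x,\rho}\subset\Omega$ of radius $\rho/2$ such that
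\begin{equation}\label{ball}
\rho/2<\delta(y)<3\rho/2\quad\text{and}\quad|y-x|\le3\rho\qquad\text{for }y\in B^{x,\rho}.
\end{equation}
Each $w\in\partial\Omega$ is also the vertex of a truncated cone on which $\delta(x)\ge c|x-w|$. So if $m\beta>1$, a point cannot be degenerate and non-degenerate at the same time.

\section{Preliminary estimates: a mean value formula and Kato's inequality}\label{sec:prelim}

Put
\[
q_\rho(x)=\frac{\delta(x)}{\delta(x)+\rho},\qquad P_\rho(x,y)=\rho^{-n}q_\rho(x)q_\rho(y).
\]
The Dirichlet heat kernel of a bounded $C^{1,1}$ domain satisfies
\begin{equation}\label{heat}
cP_\rho(x,y)e^{-C|x-y|^2/\rho^2}\le p_{\rho^2}(x,y)\le CP_\rho(x,y)e^{-c|x-y|^2/\rho^2}.
\end{equation}
Here the upper bound holds for all $\rho>0$ and the lower bound for $\rho\le6D$; see \cite{Da,Zh,CKP}. In particular $H_{\rho^2}1\le Cq_\rho$. For $0<r\le2D$ define
\[
G_r=\frac1{\Gamma(s)}\int_0^{r^2}H_\tau\,\tau^{s-1}\de\tau,\qquad
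A_r=\frac{\sin\pi s}\pi\int_{r^2}^\infty H_\tau\,\frac{r^{2s}\de\tau}{\tau(\tau-r^2)^s}.
\]
The weight in $A_r$ is a probability density. It is the classical Dynkin--Lamperti law for the position of a stable subordinator when it first passes $r^2$; see \cite[Chapter III]{Be}.

\begin{lemma}\label{lem:mean}
The following hold in the sense of kernels.
\begin{enumerate}
\item[(i)] $G=G_r+A_rG$.
\item[(ii)] The kernel of $A_r$ is comparable to $(r/R)^{2s}P_R(x,y)$, where $R=r+|x-y|$.
\item[(iii)] $H_\sigma A_r\le CA_r$ for $0\le\sigma\le r^2$, and $H_\sigma\le CA_r$ for $r^2\le\sigma\le4r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $\tau=1/z$ and Euler's beta integral give
\[
\frac{\sin\pi s}\pi\int_{r^2}^\sigma\frac{r^{2s}(\sigma-\tau)^{s-1}}{\tau(\tau-r^2)^s}\de\tau=\sigma^{s-1},\qquad\sigma>r^2 .
\]
With the semigroup property this proves (i). The lower bound in (ii) follows by integrating \eqref{heat} over $R^2\le\tau\le4R^2$.

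If $r\le\rho\le R$, then $P_\rho\le(R/\rho)^{n+2}P_R$ and $R/\rho\le1+|x-y|/\rho$. If $\rho\ge R$, then $P_\rho\le P_R$. Hence \eqref{heat} gives
\[
p_\tau(x,y)\le CP_R(x,y)\min\{1,\tau/R^2\},\qquad\tau\ge r^2 .
\]
The same bound, with $2C$, holds for $p_{\tau+\sigma}$ when $0\le\sigma\le r^2$. Splitting the integral at $2R^2$, we find
\[
\int_{r^2}^\infty\min\{1,\tau/R^2\}\frac{r^{2s}\de\tau}{\tau(\tau-r^2)^s}\le C(r/R)^{2s}.
\]
This proves the upper bound in (ii) and the first part of (iii). The second part follows from $(r/R)^2\le(r/R)^{2s}$.
\end{proof}

For $f\ge0$ and $x\in\overline\Omega$ define the tail
\[
\T_rf(x)=\int_\Omega\frac{f(y)\delta(y)}{(r+|x-y|)^{n+2+2s}}\de y .
\]
Since $P_R$ decreases in $R$ and $\delta(y)\le\delta(x)+|x-y|$, part (ii) yields
\begin{gather}
c\,r^{2s}\delta(x)\,\T_{\max\{r,\delta(x)\}}f(x)\le A_rf(x)\le C r^{2s}\delta(x)\,\T_rf(x),\label{tail}\\
\frac{A_rf(y)}{\delta(y)}\le C\frac{A_rf(x)}{\delta(x)}\qquad\text{if }|x-y|\le r.\label{shift}
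\end{gather}
For $w\in\partial\Omega$, $r\le D$ and $x\in\Omega\cap B_r(w)$, the lower bound in \eqref{heat} with $r/2\le\rho\le2r$ gives
\begin{equation}\label{Glower}
\min\{G_rf(x),(G_{2r}-G_r)f(x)\}\ge c\,r^{2s-n-2}\delta(x)\int_{\Omega\cap B_r(w)}f\delta\de y .
\end{equation}

The intrinsic waiting time will be expressed through
\[
\omega(x,r)=\int_0^rq_\rho(x)^{1/m'}\rho^{2s-1}\de\rho .
\]
Using $q_\rho\le\min\{1,\delta/\rho\}$ and $2sm'=m\beta$, we see that
\begin{equation}\label{omega}
\omega(x,r)\le Cr^{2s},\qquad\text{and}\qquad
\omega(x,r)^{m'}\le C\delta(x)r^{m\beta-1}\quad\text{if }m\beta>1 .
\end{equation}
H\"older's inequality gives
\begin{equation}\label{holder}
H_{\rho^2}f\le Cq_\rho^{1/m'}(H_{\rho^2}f^m)^{1/m}.
\end{equation}
We also have $H_{\rho^2}\le CA_{\rho/2}$ by Lemma \ref{lem:mean}(iii). Therefore
\begin{equation}\label{Gupper}
G_rf(x)\le C\omega(x,r)\sup_{0<\rho\le r}\big(A_\rho f^m(x)\big)^{1/m}.
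\end{equation}

Our barriers will not vanish on $\partial\Omega$, so we need the following form of Kato's inequality. For bounded $f\ge0$ let
\[
\D f=\int_0^\infty(H_\tau f-f)_+\de\nu(\tau).
\]

\begin{lemma}\label{lem:kato}
Let $\phi\in G(L^\infty(\Omega))$, let $f\ge0$ be bounded, and put $E=\{\phi>f\}$. Then
\[
\int_E\Phi\,L\phi\de x\ge-\int_E\Phi\,\D f\de x .
\]
\end{lemma}

\begin{proof}
For $g=\phi-f$ we have $\int_E\Phi H_\tau g\le\int_\Omega g_+H_\tau\Phi\le\int_E\Phi g$. Thus
\[
\int_E\Phi(\phi-H_\tau\phi)\de x\ge-\int_E\Phi(H_\tau f-f)_+\de x .
\]
Integrate with respect to $\nu$ over $(\epsilon,\infty)$ and let $\epsilon\to0$. The left side converges to $\int_E\Phi L\phi$ by the spectral theorem, because $\phi$ lies in the $L^2$ domain of $L$.
\end{proof}

\section{Main results}\label{sec:main}

Our first result shows that a solution which exceeds the scaling rate near a boundary point becomes non-degenerate there immediately afterwards.

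\begin{theorem}[Harnack inequality up to the boundary]\label{thm:harnack}
Let $m\beta>1$ and $0<\theta\le t$. For all $x,y\in\Omega$ outside a null set,
\[
\frac{u^m(y,t)}{\delta(y)}\le C\left(\frac{u^m(x,t+\theta)}{\delta(x)}+\frac{|x-y|^{m\beta-1}}{\theta^{m'}}\right),
\]
where $C$ is universal.
\end{theorem}

The second shows that the initial rate survives for as long as the point is degenerate. For $\alpha<1$, we say that $u_0$ has \emph{order $\alpha$} if $A^{-1}\delta^\alpha\le u_0\le A\delta^\alpha$ for some $A$. We say that $u_0$ has \emph{order $1$} if $u_0\le A\delta$, with no lower bound required.

\begin{theorem}[Memory of the initial rate]\label{thm:memory}
Let $\beta<\alpha\le1$ and let $u_0$ have order $\alpha$. If $w\in\partial\Omega$ is degenerate at time $T>0$, then there are $\epsilon,c,C>0$, depending on $u$, $w$ and $T$, such that
\[
c\,\delta^\alpha\le u(\cdot,T)\le C\delta^\alpha\qquad\text{in }\Omega\cap B_\epsilon(w).
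\]
\end{theorem}

\subsection{Classifying boundary points: three regimes}
For $m\beta>1$ define
\[
\hat t(w)=\inf\{t>0:\ w\text{ is non-degenerate at time }t\}.
\]

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $m\beta>1$ and $w\in\partial\Omega$. If $t>\hat t(w)$, then $u(\cdot,t)$ is comparable to $\delta^{1/m}$ in a neighborhood of $w$. If $0<t<\hat t(w)$, then $w$ is degenerate at time $t$, and
\[
u^m(y,t)\le C\,\frac{\delta(y)\,|y-w|^{m\beta-1}}{\min\{t,\hat t(w)-t\}^{m'}},\qquad y\in\Omega,
\]
with $C$ universal.
\end{theorem}

\begin{proof}
By \eqref{BC}, a non-degenerate point stays non-degenerate. With \eqref{S} and \eqref{giant} this proves the first assertion. For the second, put $\theta=\frac12\min\{t,\hat t(w)-t\}$. Since $t+\theta<\hat t(w)$, there are points $x_k\to w$, outside any given null set, with $u^m(x_k,t+\theta)/\delta(x_k)\to0$. Apply Theorem \ref{thm:harnack} with $x=x_k$ and let $k\to\infty$.
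\end{proof}

The threshold time is governed by the quantity
\[
[u_0]_w=\sup_{r>0}\ r^{-n-1-\beta}\int_{\Omega\cap B_r(w)}u_0\,\delta\de x\ \in(0,\infty].
\]

\begin{theorem}[The threshold time]\label{thm:threshold}\leavevmode
\begin{enumerate}
\item[(a)] If $\beta\ge1$, then $\hat t\equiv0$, and for every $t>0$ there is $c(t)>0$, depending on $u_0$, such that $u(\cdot,t)\ge c(t)\delta^{1/m}$ in $\Omega$. If $\beta>1$ and $t\le1$, one can take $c(t)=c(u_0)\,t^{2s/(1+2s-m)}$.
\item[(b)] If $1/m<\beta<1$, then with universal constants
\[
c\,[u_0]_w^{1-m}\le\hat t(w)\le C\,[u_0]_w^{1-m}\qquad\text{for all }w\in\partial\Omega .
\]
In particular $\hat t(w)>0$ if and only if $[u_0]_w<\infty$.
\end{enumerate}
\end{theorem}

Part (b) is a counterpart, at a fixed boundary and for a nonlocal operator, of the waiting time criteria for the free boundary of the classical equation \cite{Al,Va}. We can now prove the classification announced in the introduction.

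\begin{theorem}\label{thm:classification}
The following hold, with comparison constants that may depend on $u$, $t$ and $w$.
\begin{enumerate}
\item[(i)] If $\beta\ge1$, then $u(\cdot,t)\asymp\delta^{1/m}$ in $\Omega$ for every $u_0$ and every $t>0$.
\item[(ii)] Let $1/m<\beta<1$ and let $u_0$ have order $\alpha\in(\beta,1]$. Then $\hat t$ is positive, finite and continuous on $\partial\Omega$. Near $w$ we have $u(\cdot,t)\asymp\delta^\alpha$ if $0<t<\hat t(w)$, and $u(\cdot,t)\asymp\delta^{1/m}$ if $t>\hat t(w)$.
\item[(iii)] Let $\beta\le1/m$ and let $u_0$ have order $\alpha\in(\beta,1]$. Then $u(\cdot,t)\asymp\delta^\alpha$ in $\Omega$ for every $t>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thm:threshold}(a) and \eqref{giant}.

In (ii) we have $[u_0]_w<\infty$, so everything except continuity follows from Theorems \ref{thm:memory}--\ref{thm:threshold}. Both rates hold in full neighborhoods of $w$. Hence $0<t<\hat t(w)$ implies $t\le\hat t$ near $w$, and $t>\hat t(w)$ implies $t\ge\hat t$ near $w$. This proves continuity.

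For (iii) it is enough to show that every boundary point is degenerate at every time. Indeed, Theorem \ref{thm:memory} and compactness then give the claim near $\partial\Omega$, and away from $\partial\Omega$ it follows from \eqref{known}. If $m\beta<1$, degeneracy follows from \eqref{S} and \eqref{giant}. If $m\beta=1$, then $\alpha>\beta=1-2s$. By H\"older's inequality,
\[
H_{\rho^2}\Phi^\alpha\le(H_{\rho^2}\Phi)^\alpha(H_{\rho^2}1)^{1-\alpha}\le C\delta\rho^{\alpha-1}e^{-\alpha\lambda_1\rho^2}.
\]
Integrating against $\rho^{2s-1}\de\rho$ gives $Gu_0\le C\delta$. By \eqref{potential}, $u(t)\le C(t)\delta^{1/m}=C(t)\delta^\beta$.
\end{proof}

\begin{remark}
As in \cite{Av}, we make no claim about the rate at the single time $t=\hat t(w)$.
\end{remark}

\subsection{Consequences for large times}
It is known that $t^{1/(m-1)}u\to S$ uniformly \cite{BFV}. In case (iii) the two functions nevertheless have different boundary rates at every time. The next theorem locates the transition between the rates. Define
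\[
\Theta(t)=\begin{cases}(1+t)^{\frac{\beta}{1-m\beta}},&m\beta<1,\\ \exp(t^{1/m}),&m\beta=1,\end{cases}
\qquad
\ell(t)=\begin{cases}t^{-\frac1{m-1-2sm}},&m\beta<1,\\ \exp(-t^{1/m}),&m\beta=1.\end{cases}
\]

\begin{theorem}[Global Harnack principle]\label{thm:layer}
Let $m\beta\le1$ and $u_0\le A\delta$. There are $c,C>0$, depending also on $u_0$, such that for $t\ge1$
\[
c\min\big\{t^{-\frac1{m-1}}S,\ \Theta(ct)\delta\big\}\le u(t)\le\min\big\{t^{-\frac1{m-1}}S,\ C\Theta(Ct)\delta\big\}\qquad\text{in }\Omega .
\]
In particular, if $m\beta<1$, then uniformly in $\Omega\times[1,\infty)$,
\[
u(x,t)\asymp t^{-\frac1{m-1}}\,\frac{\delta(x)}{(\delta(x)+\ell(t))^{1-\beta}} .
\]
\end{theorem}

Our last result says exactly which data produce no anomaly. The implication from (b) to (c) goes back to \cite{BSV,BFV}. What is new is the criterion (a).

\begin{theorem}\label{thm:relative}
For all $m>1$ and $0<s<1$ the following are equivalent.
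\begin{enumerate}
\item[(a)] $\inf_\Omega Gu_0/S^m>0$.
\item[(b)] $\inf_\Omega u(\cdot,t)/S>0$ for some $t>0$.
\item[(c)] $\|t^{1/(m-1)}u(\cdot,t)/S-1\|_{L^\infty(\Omega)}=O(1/t)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\section{The Harnack inequality: Proof of Theorem \ref{thm:harnack}}\label{sec:harnack}

Let $0\le t_1<t_2$ and $W=\int_{t_1}^{t_2}u^m\de t$. By \eqref{dual} and Lemma \ref{lem:mean}(i),
\begin{equation}\label{MV}
W=A_rW+G_ru(t_1)-G_ru(t_2)
\end{equation}
outside a null set that does not depend on $r$. We derive two inequalities from this identity, valid for all $m$ and $s$. The first is of the type introduced by Aronson and Caffarelli \cite{AC}. The second plays the role of a Carleson estimate.

\begin{lemma}\label{lem:harnack}
Let $0<\theta\le t$. For almost every $x$ and all $0<r\le2D$,
\begin{align}
\sup_{0<\rho\le r}A_\rho[u^m(t)](x)&\le Cu^m(x,t+\theta)+C\big(\omega(x,r)/\theta\big)^{m'},\label{H1}\\
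u^m(x,t)&\le CA_r[u^m(t)](x)+C\big(\omega(x,r)/t\big)^{m'}.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Write $\omega=\omega(x,r)$ and $a(\tau)=\sup_{\rho\le r}A_\rho[u^m(\tau)](x)$. By \eqref{giant}, $a$ is bounded on $[t,t+\theta]$. If $t\le t_1<t_2\le t+\theta$, then \eqref{BC} gives
\[
2^{-m'}u^m(t_1)\le\frac W{t_2-t_1}\le2^{m'}u^m(t+\theta).
\]
By \eqref{MV}, $A_\rho W\le W+G_ru(t_2)$ for $\rho\le r$. Using \eqref{Gupper} and then Young's inequality, we obtain
\begin{align*}
a(t_1)&\le Cu^m(x,t+\theta)+\frac{C\omega}{t_2-t_1}\,a(t_2)^{1/m}\\
&\le\tfrac12a(t_2)+Cu^m(x,t+\theta)+C\Big(\frac\omega{t_2-t_1}\Big)^{m'}.
\end{align*}
We absorb the first term by the standard iteration of \cite{GG}. Take the consecutive times $\tau_j=t+(1-\lambda^j)\theta$, where $\lambda^{m'}=3/4$. Then
\[
a(t)\le2^{-k}a(\tau_k)+C\sum_{j=0}^{k-1}2^{-j}\Big(u^m(x,t+\theta)+(4/3)^j(\omega/\theta)^{m'}\Big).
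\]
Letting $k\to\infty$ proves \eqref{H1}. Only countably many times were used, so the exceptional set is null.

For \eqref{H2}, use \eqref{MV} with $t_1=t$ and $t_2=t+h$. By \eqref{BC},
\[
u(t)-u(t+h)\le\frac{h\,u(t)}{(m-1)t},\qquad \frac Wh\ge\Big(\frac t{t+h}\Big)^{m'}f,\qquad\text{where }f=u^m(t).
\]
As $h\to0$ we have $W/h\to f$ in $L^1_\delta$, so $A_r(W/h)\to A_rf$ everywhere by \eqref{tail}. Hence
\begin{equation}\label{sub}
f\le A_rf+\frac1{(m-1)t}\,G_ru(t).
\end{equation}
Let $b=\sup_{0\le\sigma\le2r^2}H_\sigma f(x)$, which is finite. Since $q_\rho$ decreases in $\rho$, \eqref{holder} gives $H_\sigma G_ru(t)(x)\le C\omega b^{1/m}$ for $0\le\sigma\le r^2$. For these $\sigma$ we apply $H_\sigma$ to \eqref{sub} and use $H_\sigma A_r\le CA_r$. For $r^2\le\sigma\le2r^2$ we use $H_\sigma\le CA_r$. Together these give
\[
b\le CA_rf(x)+C\omega b^{1/m}/t .
\]
Young's inequality and $f(x)\le b$ yield \eqref{H2}.
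\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
For $x=y$ the claim follows from \eqref{BC}. Otherwise take $r=|x-y|$. Apply \eqref{H2} at $y$, then \eqref{shift}, and then \eqref{H1} at $x$. By \eqref{omega}, both error terms, after division by the corresponding distance, are at most $C\theta^{-m'}r^{m\beta-1}$.
\end{proof}

We record two more consequences of \eqref{H1}, again for all $m$ and $s$.

\begin{lemma}
Let $0\le t_1<t$. For almost every $x$ and all $0<r\le2D$,
\begin{gather}
G_ru(t_1)(x)\le\int_{t_1}^tu^m(x,\tau)\de\tau+Ct\,u^m(x,2t)+Ct^{-\frac1{m-1}}\omega(x,r)^{m'},\label{trace}\\
u(x,2t)\ge c\min\Big\{t^{-\frac1{m-1}}\delta(x)^\beta,\ t\,\delta(x)\,\T_{\delta(x)}[u^m(t)](x)\Big\}.\label{positive}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{MV}, $G_ru(t_1)\le\int_{t_1}^tu^m\de\tau+G_ru(t)$. In the notation of the proof of Lemma \ref{lem:harnack},
\[
G_ru(t)(x)\le C\omega\,a(t)^{1/m}\le Ct\big(a(t)+(\omega/t)^{m'}\big).
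\]
Now \eqref{H1} with $\theta=t$ gives \eqref{trace}.

Let $\mu>0$ be the minimum in \eqref{positive}. For $0<\epsilon<1$ define $r$ by $r^{2s}=t(\epsilon\mu)^{m-1}$, so that $r\le\delta(x)$. By \eqref{tail}, \eqref{H1} and \eqref{omega},
\[
c\,\epsilon^{m-1}\mu^m\le A_r[u^m(t)](x)\le Cu^m(x,2t)+C\epsilon^m\mu^m .
\]
A small universal $\epsilon$ gives \eqref{positive}.
\end{proof}

For $\beta\le1$, \eqref{positive} and \eqref{nontrivial} recover the lower bound of \cite{BFV} in the form
\begin{equation}\label{linear}
u(x,t)\ge c(u_0,T)\,t\,\delta(x),\qquad0<t\le T .
\end{equation}

\section{Memory of the initial rate: Proof of Theorem \ref{thm:memory}}\label{sec:memory}

We use radial barriers centered at boundary points, as in \cite{Av}. We truncate them at the scaling rate. This makes their lifetime independent of the coefficient of the faster power, so that they can be restarted any number of times.

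\begin{lemma}\label{lem:doubling}
Let $F\ge0$ be bounded and satisfy $\D(F^m)\le\Lambda F$ for some $\Lambda>0$. If $u(t_0)\le F$ for some $t_0\ge0$, then $u(t)\le2F$ for $t_0\le t\le t_0+2^{-m}/\Lambda$.
\end{lemma}

\begin{proof}
We may assume $t_0=0$. In the scheme \eqref{scheme} put $\theta_j=1+2^m\Lambda jh\le2$. Suppose that $u_{j-1}\le\theta_{j-1}F$, and let $E=\{u_j>\theta_jF\}$. Lemma \ref{lem:kato} with $\phi=u_j^m$ and $f=\theta_j^mF^m$ gives
\[
\int_E\Phi u_j\de x\le(\theta_{j-1}+2^m\Lambda h)\int_E\Phi F\de x=\theta_j\int_E\Phi F\de x .
\]
Thus $|E|=0$. By induction $u_k\le2F$, and we let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\beta<\alpha\le1$, $z\in\partial\Omega$ and $a,b>0$. The following hold with $C$ independent of $z$, $a$ and $b$.
\begin{enumerate}
\item[(i)] If $F=\min\{a|x-z|^\alpha,\,b|x-z|^\beta\}$, then $\D(F^m)\le Cb^{m-1}F$.
\item[(ii)] If $F=\min\{a|x-z|,\,(b\Phi)^{1/m}\}$, then $\D(F^m)\le Cb^{1-\beta}a^{m\beta-1}F$.
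\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and put $g=|x-z|\ge\delta(x)$. Let $\psi(\rho)$ be the minimum of two positive multiples of powers $\rho^\gamma$ with $0<\gamma\le m$. Suppose that $0\le f\le\psi(|\cdot-z|)$ in $\Omega$, with $f(x)=\psi(g)$. We claim that
\begin{equation}\label{radial}
\D f(x)\le Cg\int_g^\infty\psi(\rho)\rho^{-2-2s}\de\rho .
\end{equation}
Let $\gamma$ be the exponent of a power that attains the minimum at $g$. Then $f(y)\le\psi(g)(|y-z|/g)^\gamma$. For unit vectors $e$ and all $\zeta\in\R^n$,
\[
|e+\zeta|^\gamma\le1+\gamma\,e\cdot\zeta+C(|\zeta|^2+|\zeta|^{m+2}).
\]
The kernel $p_\tau$ is at most the Gaussian kernel of $\R^n$, against which the linear term integrates to zero. Hence
\[
H_\tau f(x)-f(x)\le C\psi(g)\,\tau/g^2\qquad\text{for }\tau\le g^2 .
\]
These $\tau$ contribute at most $C\psi(g)g^{-2s}$ to $\D f(x)$. This is bounded by the right side of \eqref{radial}, because $\psi$ is increasing. For $\rho\ge g$ we have $f(y)\le\psi(\rho)(1+|x-y|/\rho)^m$. So \eqref{heat} gives $H_{\rho^2}f(x)\le C(g/\rho)\psi(\rho)$, and \eqref{radial} follows.

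For (i), regard $F$ as a function of $\rho$ and let $\psi=F^m$. Define $l$ by $al^\alpha=bl^\beta$. Since $(m-1)\beta=2s$, \eqref{radial} reads
\[
\D(F^m)(x)\le Cb^{m-1}g\int_g^\infty\frac{F(\rho)}\rho\min\big\{1,(\rho/l)^{(m-1)(\alpha-\beta)}\big\}\frac{\de\rho}\rho .
\]
We have $F(\rho)/\rho\le F(g)/g$ for $\rho\ge g$. As $\alpha>\beta$, the integral over $g\le\rho\le l$ is at most $CF(g)/g$. For $\rho\ge l'=\max\{g,l\}$ we have $F(\rho)/\rho\le(F(g)/g)(\rho/l')^{\beta-1}$. As $\beta<1$, the rest of the integral obeys the same bound.

For (ii), suppose first that $F^m(x)=b\Phi(x)$. Then $H_\tau F^m(x)\le bH_\tau\Phi(x)\le F^m(x)$, so $\D(F^m)(x)=0$. Otherwise $F^m(x)=a^mg^m\le b\Phi(x)\le bg$. Since $\Phi\le|\cdot-z|$, we can use \eqref{radial} with $\psi=\min\{a^m\rho^m,b\rho\}$. Because $m>1+2s$,
\[
\int_0^\infty\psi(\rho)\rho^{-2-2s}\de\rho=Cb^{1-\beta}a^{m\beta}.
\]
The claim follows from $g=F(x)/a$.
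\end{proof}

Suppose that $u_0\le A\delta^\alpha$ with $\beta<\alpha\le1$. Use barrier (i) with $a=A$ and $b=AD^{\alpha-\beta}$, for which $F=A|x-z|^\alpha$ in $\Omega$. Applying Lemma \ref{lem:doubling} for a countable dense set of $z\in\partial\Omega$, we find $t_A>0$ such that
\begin{equation}\label{short}
u(t)\le2A\delta^\alpha\qquad\text{for }0\le t\le t_A .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:memory}]
In this proof constants may depend on $u$, $w$ and $T$. Since $w$ is degenerate at time $T$ and $u(T)$ is bounded, we have $u(x,T)\le C|x-w|^\beta$ in $\Omega$. Use \eqref{BC} for $t_A\le t\le T$ and \eqref{short} for earlier times. This gives a constant $K$ with
\[
u(x,t)\le K|x-w|^\beta\qquad\text{in }\Omega\times[0,T].
\]
Put $b=2K$. Let $h$ be the length of time that Lemma \ref{lem:doubling} provides for barrier (i) with this $b$. It is independent of $a$ and $z$. Let $k=\lceil T/h\rceil$, and choose $\epsilon>0$ with $2^kA\epsilon^{\alpha-\beta}\le b$.

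Fix $z\in\partial\Omega\cap B_\epsilon(w)$. Suppose that $u(x,jh)\le2^jA|x-z|^\alpha$ for some $j<k$, as is true for $j=0$. Then
\[
u(x,jh)\le\min\{2^jA|x-z|^\alpha,\ b|x-z|^\beta\}.
\]
Indeed, if $|x-z|\le\epsilon$, the minimum equals its first entry, and if $|x-z|\ge\epsilon$, then $|x-w|\le2|x-z|$. Lemma \ref{lem:doubling} now gives $u\le2^{j+1}A|x-z|^\alpha$ for $jh\le t\le(j+1)h$. By induction, $u(x,T)\le2^kA|x-z|^\alpha$. Taking the infimum over a countable dense set of such $z$ proves the upper bound in $\Omega\cap B_{\epsilon/2}(w)$.

For $\alpha=1$ the lower bound is \eqref{linear}. Let $\alpha<1$ and $t=\min\{t_A,T/2\}$. Fix $x$, and write $\delta=\delta(x)$ and $u(x,2t)=\mu\delta^\alpha$. By \eqref{short} and \eqref{BC},
\[
\int_0^tu^m(x,\tau)\de\tau\le\delta^{m\alpha}\int_0^\infty\min\big\{(2A)^m,(2t/\tau)^{m'}\mu^m\big\}\de\tau= Ct\mu^{m-1}\delta^{m\alpha}.
\]
Define $r$ by $r^{2s}=\lambda t\delta^{(m-1)\alpha}$. Since $\alpha>\beta$, we have $r\le\delta/2$ for all small $\lambda$, uniformly in $x$. Then \eqref{heat} and the lower bound on $u_0$ give $G_ru_0(x)\ge cr^{2s}\delta^\alpha$. Use \eqref{trace} with $t_1=0$ and divide by $t\delta^{m\alpha}$ to obtain
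\[
c\lambda\le C(\mu^{m-1}+\mu^m)+C\lambda^{m'} .
\]
Fixing $\lambda$ small, we get $\mu\ge c$ uniformly in $x$. By \eqref{BC}, the bound passes from time $2t$ to time $T$.
\end{proof}

\section{The threshold time: Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

\subsection{The range $\beta\ge1$}
Here constants may depend on $u_0$. By \eqref{BC} it suffices to estimate $u(2t)$ for $t\le1$. From \eqref{H1}, \eqref{tail} and \eqref{omega},
\begin{equation}\label{instant}
\frac{u^m(x,2t)}{\delta(x)}\ge r^{2s}\Big(c\,\T_{\max\{r,\delta(x)\}}[u^m(t)](x)-Ct^{-m'}r^{\beta-1}\Big).
\end{equation}
By \eqref{nontrivial}, the tail is bounded below by a positive constant. If $\beta>1$, choose $r^{\beta-1}=\epsilon t^{m'}$ with $\epsilon$ small. The right side is then at least $ct^{2sm/(1+2s-m)}$, as claimed.

If $\beta=1$, then $m=1+2s$. Let $\delta(x)\le r\le r_0$. The balls $B^{x,\rho}$ in \eqref{ball} with $\rho=4^jr\le r_0$, $j\ge0$, are disjoint. By \eqref{linear}, each contributes at least $ct^m\rho^{m-1-2s}=ct^m$ to the tail. Hence
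\[
\T_r[u^m(t)](x)\ge ct^m\log(r_0/r).
\]
For $r=r(t)$ small enough, \eqref{instant} therefore gives a positive lower bound on $\{\delta\le r\}$. On $\{\delta>r\}$ we use \eqref{linear}. This proves (a).

\subsection{The upper bound for $\hat t$}
Let $1/m<\beta<1$. We may assume $\hat t(w)>0$. Take $0<t_1<t<\hat t(w)/2$ and $r\le D$. By \eqref{BC}, the integral in \eqref{trace} is at most $C(t_1,t)u^m(x,2t)$. Divide \eqref{trace} by $\delta(x)$, and let $x\to w$ along a sequence on which $u^m(x,2t)/\delta(x)\to0$. By \eqref{Glower} and \eqref{omega},
\[
r^{2s-n-2}\int_{\Omega\cap B_r(w)}u(t_1)\,\delta\de y\le Ct^{-\frac1{m-1}}r^{\beta+2s-1}
\]
with $C$ universal. Letting $t_1\to0$ gives $[u_0]_w\le Ct^{-1/(m-1)}$ for every $t<\hat t(w)/2$. This is the upper bound in (b).

\subsection{The lower bound for $\hat t$}
Assume that $Y_0=[u_0]_w<\infty$. We combine a smoothing estimate with a bound on the growth of local mass, following the scheme used in \cite{BCP} for data growing at infinity. Fix $0<\epsilon<D$ and put
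\[
Y(t)=\sup_{r\ge\epsilon}r^{-n-1-\beta}\int_{\Omega\cap B_r(w)}u(t)\,\delta\de y,\qquad
K(t)=\sup_{x\in\Omega}\frac{u(x,t)}{\max\{\epsilon,|x-w|\}^\beta}.
\]
The function $Y$ is continuous on $[0,\infty)$, with $Y(0)\le Y_0$, and $K(t)$ is finite for $t>0$. No constant below depends on $\epsilon$.

Let $r\ge\epsilon$. On $B_{2^jr}(w)$ we have $u^m\le K^{m-1}(2^jr)^{2s}u$. Summing over dyadic annuli and using $\beta<1$, we get
\begin{equation}\label{tails}
\T_r[u](w)\le CYr^{\beta-1-2s},\qquad\T_r[u^m](w)\le CK^{m-1}Yr^{\beta-1}.
\end{equation}
If $|x-w|\le r\le D$ and $0<\eta\le2$, then $\eta r+|x-y|\ge\frac\eta2(r+|y-w|)$. So \eqref{tail} gives
\begin{equation}\label{move}
A_{\eta r}f(x)\le C\eta^{-n-2}r^{2s}\delta(x)\,\T_rf(w).
\end{equation}

Apply \eqref{H2} with radius $\eta r$, where $r=\max\{\epsilon,|x-w|\}\ge\delta(x)$ and $0<\eta\le1$. Use \eqref{tails}, \eqref{move} and \eqref{omega}, divide by $r^{m\beta}$, and take the supremum over $x$. This gives
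\[
K^m\le C\eta^{-n-2}K^{m-1}Y+C(\eta^{2s}/t)^{m'}.
\]
With $N=(n+2)(m-1)$ it follows that
\begin{equation}\label{smoothing}
K(t)^{m-1}\le C\eta^{-N}Y(t)^{m-1}+C\eta^{2s}/t,\qquad0<\eta\le1 .
\end{equation}

Next let $W=\int_0^tu^m\de\tau$ and $\epsilon\le r\le D$. Subtract the identities \eqref{MV} for the radii $r$ and $2r$, and use Lemma \ref{lem:mean}(iii). We obtain
\[
(G_{2r}-G_r)u(t)\le(G_{2r}-G_r)u_0+A_{2r}W\le Cr^{2s}A_ru_0+A_{2r}W .
\]
Evaluate this at a point $x\in\Omega\cap B_r(w)$ and divide by $\delta(x)r^{\beta+2s-1}$. By \eqref{Glower}, \eqref{move} and \eqref{tails}, there is a universal $C_1\ge1$ with
\begin{equation}\label{growth}
Y(t)\le C_1Y_0+C_1\int_0^tK(\tau)^{m-1}Y(\tau)\de\tau .
\end{equation}

Let $t_0=\lambda Y_0^{1-m}$ with $0<\lambda\le1$. Suppose that $t\le t_0$ and that $Y\le2C_1Y_0$ on $[0,t]$. For $0<\tau\le t$ choose $\eta=(\tau Y_0^{m-1})^{1/(N+2s)}$ in \eqref{smoothing}. Then
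\begin{equation}\label{K}
K(\tau)^{m-1}\le C\tau^{-1}(\tau Y_0^{m-1})^\kappa,\qquad\kappa=\frac{2s}{N+2s}.
\end{equation}
By \eqref{growth}, $Y(t)\le(C_1+C\lambda^\kappa)Y_0\le\frac32C_1Y_0$ for a small universal $\lambda$. Since $Y$ is continuous, the bound $Y\le2C_1Y_0$ holds on all of $[0,t_0]$, and \eqref{K} gives $K(t_0)\le CY_0$. Letting $\epsilon\to0$, we see that $w$ is degenerate at time $t_0$. Hence $\hat t(w)\ge t_0$, which completes the proof of (b). \qed

\section{The boundary layer: Proof of Theorem \ref{thm:layer}}\label{sec:layer}

In this section constants may depend on $u_0$.

\subsection{The upper bound}
Since $G\Phi=\lambda_1^{-s}\Phi$, \eqref{potential} gives $u^m(t)\le B\Phi/t$ for some $B$. Suppose that $u\le2^jA\delta$ on $[0,t_j]$. By \eqref{short}, this holds for $j=1$ with $t_1=t_A$. For every $z\in\partial\Omega$ we then have
\[
u(t_j)\le\min\{2^jA|x-z|,\ (B\Phi/t_j)^{1/m}\}.
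\]
Lemmas \ref{lem:doubling} and \ref{lem:barrier}(ii) show that $u\le2^{j+1}A\delta$ on $[0,t_{j+1}]$, where
\[
t_{j+1}=t_j+c_0\,t_j^{1-\beta}\,2^{j(1-m\beta)}
\]
and $c_0>0$ is independent of $j$.

If $m\beta<1$, put $Q=2^{(1-m\beta)/\beta}$. Then $t_j\ge\kappa Q^j$ implies $t_{j+1}\ge c_0\kappa^{1-\beta}Q^j\ge\kappa Q^{j+1}$, provided that $\kappa^\beta\le c_0/Q$. If $m\beta=1$, then $t_j\ge\kappa j^m$ implies
\[
t_{j+1}\ge\kappa j^m+c_0\kappa^{1-1/m}j^{m-1}\ge\kappa(j+1)^m,
\]
provided that $m2^{m-1}\kappa^{1/m}\le c_0$. For small $\kappa$ these bounds therefore hold for all $j\ge1$. In both cases $t_j\to\infty$ and $2^j\le\Theta(t_j/\kappa)$. Consequently
\begin{equation}\label{upper}
u(t)\le C\Theta(Ct)\,\delta\qquad\text{for all }t\ge0 .
\end{equation}
Together with \eqref{giant}, this is the upper bound.

\subsection{The lower bound outside the layer}
By \eqref{heat}, $Gu_0\ge c_1\delta$ for some $c_1>0$. Given $x$, let $t_x$ be the least positive integer such that
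\begin{equation}\label{tx}
(m-1)\,t_x^{-\frac1{m-1}}S^m(x)\le\tfrac12c_1\delta(x).
\end{equation}
Since $S^m/\delta$ is bounded below, $t_x\asymp(S^m(x)/\delta(x))^{m-1}$. By \eqref{S}, this means
\begin{equation}\label{txsize}
t_x\asymp\delta(x)^{-(m-1)(1-m\beta)}\ \text{ if }m\beta<1,\qquad
t_x\asymp\Big(\log\frac{2D}{\delta(x)}\Big)^m\ \text{ if }m\beta=1 .
\end{equation}
By \eqref{giant}, the left side of \eqref{tx} is at least $Gu(t_x)(x)$. So \eqref{dual} gives
\[
\int_0^{t_x}u^m(x,\tau)\de\tau\ge\tfrac12c_1\delta(x).
\]
On the other hand, for all small $\epsilon>0$, \eqref{upper} and \eqref{txsize} give
\[
\int_0^{\epsilon t_x}u^m(x,\tau)\de\tau\le C\epsilon\,t_x\Theta(C\epsilon t_x)^m\delta(x)^m\le C\epsilon\,\delta(x),
\]
with $C$ independent of $\epsilon$ and $x$. To check the last step when $m\beta<1$, note that $t_x\Theta(C\epsilon t_x)^m\le Ct_x^{1/(1-m\beta)}\le C\delta(x)^{1-m}$. When $m\beta=1$, note that $\Theta(C\epsilon t_x)^m\le(2D/\delta(x))^{C\epsilon^{1/m}}$, and that the exponent is at most $(m-1)/2$ for small $\epsilon$.

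Fix $\epsilon$ so small that the integral over $(\epsilon t_x,t_x)$ is at least $c_1\delta(x)/4$. By \eqref{BC} and \eqref{tx},
\[
\epsilon^{-m'}t_x\,u^m(x,t_x)\ge\tfrac14c_1\delta(x)\ge\tfrac{m-1}2\,t_x^{-\frac1{m-1}}S^m(x).
\]
Using \eqref{BC} once more, we conclude that
\begin{equation}\label{outer}
u(x,t)\ge c\,t^{-\frac1{m-1}}S(x)\qquad\text{whenever }t\ge t_x .
\end{equation}

\subsection{The lower bound inside the layer}
By \eqref{txsize}, there are $c_2>0$ and $t_*\ge1$ with the following property. If $t\ge t_*$ and $\rho=\ell(c_2t)$, then $\rho\le r_0$, and $t_y\le t$ whenever $\delta(y)\ge\rho/2$. We estimate $u(x,2t)$ for such $t$.

If $\delta(x)\ge\rho$, then \eqref{outer} applies. Let $\delta(x)\le\rho$. Since $S\ge c\delta^\beta$, \eqref{outer} gives $u(t)\ge ct^{-1/(m-1)}\rho^\beta$ on the ball $B^{x,\rho}$ of \eqref{ball}. Thus
\[
\T_{\delta(x)}[u^m(t)](x)\ge ct^{-m'}\rho^{m\beta-1-2s}=ct^{-m'}\rho^{\beta-1}.
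\]
Since $\delta(x)^\beta\ge\rho^{\beta-1}\delta(x)$, \eqref{positive} yields
\[
u(x,2t)\ge c\,t^{-\frac1{m-1}}\rho^{\beta-1}\delta(x)\ge c\,\Theta(ct)\,\delta(x).
\]
For $m\beta<1$ the last step uses $t^{-1/(m-1)}\ell(t)^{\beta-1}=t^{\beta/(1-m\beta)}$. For $m\beta=1$ the power of $t$ is absorbed by the exponential.

This proves the lower bound for times at least $2t_*$. On $[1,2t_*]$ it follows from \eqref{linear}. The last assertion of the theorem follows from \eqref{S} and the identity just used. \qed

\section{Convergence in relative error: Proof of Theorem \ref{thm:relative}}\label{sec:relative}

Clearly (c) implies (b). If (b) holds, then $Gu_0\ge Gu(t)\ge cGS=c(m-1)S^m$ for some $c>0$, which is (a). For the remaining implication we compare potentials, an idea that goes back to \cite{Pi}.

\begin{lemma}\label{lem:potentials}
Let $u$ and $v$ be solutions with $Gv_0\le Gu_0$. Then $Gv(t)\le Gu(t)$ for all $t>0$.
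\end{lemma}

\begin{proof}
Suppose first that the data are bounded. The scheme \eqref{scheme} reads $Gu_j+hu_j^m=Gu_{j-1}$, and likewise for $v$. Assume that $Gv_{j-1}\le Gu_{j-1}$. On $E=\{Gv_j>Gu_j\}$ we then have $v_j<u_j$. But Lemma \ref{lem:kato} with $\phi=G(v_j-u_j)$ and $f=0$ gives $\int_E\Phi(v_j-u_j)\ge0$. So $|E|=0$, and the claim follows by induction and passage to the limit.

Lemma \ref{lem:kato} with $\phi=v_j^m-u_j^m$ and $f=0$ also shows, for any bounded data, that $\int\Phi(v_j-u_j)_+$ is non-increasing in $j$. Hence the semigroup is contractive in $L^1(\Phi\de x)$, and this extends to all data by monotone approximation. For general data, apply the first part to $H_\epsilon u_0$ and $H_\epsilon v_0$. These are bounded by \eqref{heat}. Their potentials are ordered, because $H_\epsilon$ commutes with $G$. They converge to $u_0$ and $v_0$ in $L^1(\Phi\de x)$, where $G$ is bounded, so we may let $\epsilon\to0$.
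\end{proof}

Assume (a), and choose $T>0$ with $Gu_0\ge T^{-1/(m-1)}GS$. By \eqref{dual}, \eqref{giant} and Lemma \ref{lem:potentials},
\[
\int_t^\infty u^m\de\tau=Gu(t)\ge(t+T)^{-\frac1{m-1}}GS=S^m\int_{t+T}^\infty\tau^{-m'}\de\tau .
\]
The function $e=1-t^{m'}u^m/S^m$ takes values in $[0,1]$ by \eqref{giant}, and it is non-increasing in $t$ by \eqref{BC}. Therefore
\[
t(2t)^{-m'}e(x,2t)\le\int_t^\infty e(x,\tau)\tau^{-m'}\de\tau\le\int_t^{t+T}\tau^{-m'}\de\tau\le Tt^{-m'} .
\]
Thus $e(x,2t)\le2^{m'}T/t$. Since $0\le1-t^{1/(m-1)}u/S\le e$, this proves (c). \qed

\begin{thebibliography}{CDGP}

\bibitem{Al} N. D. Alikakos, On the pointwise behavior of the solutions of the porous medium equation as $t$ approaches zero or infinity, \emph{Nonlinear Anal.} \textbf{9} (1985), 1095--1113.

\bibitem{AC} D. G. Aronson and L. A. Caffarelli, The initial trace of a solution of the porous medium equation, \emph{Trans. Amer. Math. Soc.} \textbf{280} (1983), 351--366.

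\bibitem{AP} D. G. Aronson and L. A. Peletier, Large time behaviour of solutions of the porous medium equation in bounded domains, \emph{J. Differential Equations} \textbf{39} (1981), 378--412.

\bibitem{Av} B. Avelin, Boundary behavior of solutions to the parabolic $p$-Laplace equation II, arXiv:1710.06616.

\bibitem{BC} P. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BCP} P. B\'enilan, M. G. Crandall and M. Pierre, Solutions of the porous medium equation in $\R^N$ under optimal conditions on initial values, \emph{Indiana Univ. Math. J.} \textbf{33} (1984), 51--87.

\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge Univ. Press, 1996.

\bibitem{BFR} M. Bonforte, A. Figalli and X. Ros-Oton, Infinite speed of propagation and regularity of solutions to the fractional porous medium equation in general domains, \emph{Comm. Pure Appl. Math.} \textbf{70} (2017), 1472--1508.

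\bibitem{BFV} M. Bonforte, A. Figalli and J. L. V\'azquez, Sharp global estimates for local and nonlocal porous medium-type equations in bounded domains, \emph{Anal. PDE} \textbf{11} (2018), 945--982.

\bibitem{BFV2} M. Bonforte, A. Figalli and J. L. V\'azquez, Sharp boundary behaviour of solutions to semilinear nonlocal elliptic equations, \emph{Calc. Var. Partial Differential Equations} \textbf{57} (2018), Paper No. 57.

\bibitem{BF} M. Bonforte and C. Fuertes-Mor\'an, Sharp boundary estimates and Harnack inequalities for fractional porous medium type equations, arXiv:2502.21023.

\bibitem{BSV} M. Bonforte, Y. Sire and J. L. V\'azquez, Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains, \emph{Discrete Contin. Dyn. Syst.} \textbf{35} (2015), 5725--5767.

\bibitem{BV1} M. Bonforte and J. L. V\'azquez, A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains, \emph{Arch. Ration. Mech. Anal.} \textbf{218} (2015), 317--362.

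\bibitem{BV2} M. Bonforte and J. L. V\'azquez, Fractional nonlinear degenerate diffusion equations on bounded domains. Part I. Existence, uniqueness and upper bounds, \emph{Nonlinear Anal.} \textbf{131} (2016), 363--398.

\bibitem{CKP} S. Cho, P. Kim and H. Park, Two-sided estimates on Dirichlet heat kernels for time-dependent parabolic operators with singular drifts in $C^{1,\alpha}$-domains, \emph{J. Differential Equations} \textbf{252} (2012), 1101--1145.

\bibitem{CP} M. G. Crandall and M. Pierre, Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$, \emph{J. Funct. Anal.} \textbf{45} (1982), 194--212.

\bibitem{CDGP} N. Cusimano, F. del Teso, L. Gerardo-Giorda and G. Pagnini, Discretizations of the spectral fractional Laplacian on general domains with Dirichlet, Neumann, and Robin boundary conditions, \emph{SIAM J. Numer. Anal.} \textbf{56} (2018), 1243--1272.

\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, 1989.

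\bibitem{GG} M. Giaquinta and E. Giusti, On the regularity of the minima of variational integrals, \emph{Acta Math.} \textbf{148} (1982), 31--46.

\bibitem{HJX} M. Huo, T. Jin and J. Xiong, Boundary regularity for fractional porous medium-type equations in bounded domains, arXiv:2610.16113.

\bibitem{Pi} M. Pierre, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure, \emph{Nonlinear Anal.} \textbf{6} (1982), 175--187.

\bibitem{Va} J. L. V\'azquez, The interfaces of one-dimensional flows in porous media, \emph{Trans. Amer. Math. Soc.} \textbf{285} (1984), 717--737.

\bibitem{Zh} Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians, \emph{J. Differential Equations} \textbf{182} (2002), 416--430.

\end{thebibliography}
\end{document}
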